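\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Planar minimizers and least energy solutions]{Planar Minimizers of the Phase Separation System and Least Energy Solutions of Competitive Neumann Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every local minimizer of
\[
\Delta u=uv^2,\quad \Delta v=u^2v,\quad u,v>0\quad\text{in }\R^2
\]
with algebraic growth is one-dimensional. This was known for linear growth only, and it is false without minimality. The obstruction is invisible in the segregated limit, where all harmonic functions are minimizing. We detect it at the next order, by cutting the plane along slits and regluing it conformally.

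As a consequence, in planar domains the least energy solutions of the strongly competitive cubic Schr\"odinger system with Neumann boundary conditions have a one-dimensional transition layer at every point of their interface, up to the boundary. In a rectangle the interface avoids the corners. We also obtain symmetry breaking and non-uniqueness for a Dirichlet problem whose segregated limit is unique.
\end{abstract}

\noindent\textbf{Keywords:} Competitive elliptic systems, least energy solutions, local minimizers, Neumann boundary conditions, one-dimensional symmetry, phase separation.\\
\noindent\textbf{2020 MSC:} 35B06, 35B08, 35B25, 35J47, 35J50.

\section{Introduction}

This paper concerns the shape of the least energy solutions of
\begin{equation}\tag{$\mathcal P_\beta$}\label{P}
\begin{cases}
-\Delta u+\lambda_1u=u^3+\beta uv^2&\text{in }\Omega,\\
-\Delta v+\lambda_2v=v^3+\beta u^2v&\text{in }\Omega,\\
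\partial_\nu u=\partial_\nu v=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^2$ is a bounded domain, $\lambda_1,\lambda_2>0$ and $\beta\to-\infty$. The system models two Bose--Einstein condensates which repel each other. For strong repulsion the components overlap only in a thin layer around the \emph{interface} $\{u=v\}$. A blow-up inside this layer leads to the phase separation system
\begin{equation}\tag{$\mathcal S$}\label{S}
\Delta u=uv^2,\qquad\Delta v=u^2v,\qquad u,v>0\qquad\text{in }\R^2.
\end{equation}

If we start from least energy solutions, the limit has two further properties. It has \emph{algebraic growth}: $u+v\le C(1+|x|)^p$ for some $C,p>0$. It is also a \emph{local minimizer}: no compactly supported perturbation decreases $\int(|\nabla u|^2+|\nabla v|^2+u^2v^2)$. Our main purpose is to classify the solutions of \eqref{S} with these two properties.

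\subsection{State of the art}\mbox{}

\paragraph{\textbf{The system with Neumann boundary conditions}}
Mauro, Schiera and Tavares \cite{MST} studied least energy solutions of \eqref{P} in dimensions up to four. For $\lambda_1,\lambda_2>0$ and every $\beta<0$ they found a positive one, which is non-constant when $\beta\le-1$ \cite[Theorem 1.5]{MST}. Blowing-up solutions in dimension four were then constructed in \cite{GPW}.

\paragraph{\textbf{The strong competition limit}}
As $\beta\to-\infty$, bounded solutions converge locally to $(w^+,w^-)$, where $w$ solves a single equation; see \cite{CTV,DWZ,NTTV,TT}. The layer was studied in \cite{BLWZ,SZ2}. It is one-dimensional near interior points where $w=0$ and $\nabla w\neq0$. Near singular points of $\{w=0\}$, other entire solutions may appear.

\paragraph{\textbf{Entire solutions}}
On the line there is a unique positive solution up to translation, scaling and reflection \cite{BLWZ,BTWW}. We write it as $(\mathsf u(t),\mathsf u(-t))$, with $\mathsf u(0)=1$ and $\mathsf u'>0$. In the plane, Berestycki, Terracini, Wang and Wei \cite{BTWW} constructed a solution modelled on $\re z^d$ for every $d\ge2$. Solutions with exponential growth were found in \cite{SZ1}.

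\paragraph{\textbf{One-dimensional symmetry}}
The analogy with De Giorgi's conjecture was pointed out in \cite{BLWZ}. Solutions with linear growth are one-dimensional. This was proved for stable solutions in the plane in \cite{BTWW}, for local minimizers in any dimension in \cite{W1}, and in general in \cite{W2}. For faster algebraic growth, symmetry is known under monotonicity in the plane \cite{Fa}, or under uniform limits in one direction \cite{FS}. Each of these two assumptions forces the blow-down to be linear. Minimality gives no such information, since every harmonic polynomial minimizes the limiting energy. To our knowledge, it was not known whether any of the superlinear solutions of \cite{BTWW} is a local minimizer.

\subsection{Main results}\mbox{}

\paragraph{\textbf{Entire minimizers}}
\begin{theorem}\label{main}
Let $(u,v)$ be a local minimizer of \eqref{S} with algebraic growth. Then there exist $a>0$, $t_0\in\R$ and a unit vector $\xi$ such that
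\[
u(x)=a\,\mathsf u(a\,\xi\cdot x+t_0),\qquad v(x)=a\,\mathsf u(-a\,\xi\cdot x-t_0).
\]
In particular, the solutions of \cite{BTWW} with $d\ge2$ are not local minimizers.
\end{theorem}

The idea is as follows. Suppose that $u-v$ behaves like $h=\re z^d$ with $d\ge2$. In the plane, replacing $h$ by $h\pm1$ and cutting off logarithmically costs arbitrarily little Dirichlet energy. It moves the interface to a region where $|\nabla h|$ is larger, and there the layer is thinner. We carry out this move by a conformal map defined outside $2d$ slits. The map preserves the Dirichlet energy exactly and decreases the interaction energy. The gain has the order $\eps$ of the thickness of the layer, so all other errors must be made small compared with $\eps$. We achieve this by combining a pointwise energy identity with domain variations.

Comparing a minimizer with a harmonic function is the approach of Wang \cite{W1}. Averaging two opposite domain variations, in order to cancel their first order terms, is a known device; see Savin and Valdinoci \cite{SV}. The regluing is in the spirit of Schiffer's variations of Riemann surfaces.

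\paragraph{\textbf{Strongly competitive case}}
Let $\|u\|_\lambda^2=\int_\Omega(|\nabla u|^2+\lambda u^2)$ and
\[
\mathcal J_\beta(u,v)=\tfrac12\|u\|_{\lambda_1}^2+\tfrac12\|v\|_{\lambda_2}^2-\tfrac14\int_\Omega(u^4+2\beta u^2v^2+v^4).
\]
Let $\mathcal N_\beta$ be the set of pairs $u,v\in H^1(\Omega)\setminus\{0\}$ such that $\mathcal J_\beta'(u,v)$ vanishes on $(u,0)$ and on $(0,v)$. By a \emph{least energy solution} we mean a positive minimizer of $\mathcal J_\beta$ on $\mathcal N_\beta$. These are the solutions found in \cite[Section 4]{MST}, and the existence proof given there also applies to rectangles.

\begin{theorem}\label{neumann}
Let $\Omega\subset\R^2$ be a bounded $C^2$ domain or a rectangle, and let $\lambda_1,\lambda_2>0$. Let $(u_n,v_n)$ be least energy solutions with $\beta_n\to-\infty$. Let $x_n\in\overline\Omega$ satisfy $u_n(x_n)=v_n(x_n)=:a_n$, and set $r_n=|\beta_n|^{-1/2}a_n^{-1}$. Then $r_n\to0$ and, along a subsequence, there is a unit vector $\xi$ such that
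\[
a_n^{-1}(u_n,v_n)(x_n+r_ny)-\big(\mathsf u(\xi\cdot y),\mathsf u(-\xi\cdot y)\big)\to0
\]
together with its first derivatives, uniformly for bounded $y$ with $x_n+r_ny\in\overline\Omega$.

Consequently, there is $\beta_0<0$ such that every least energy solution with $\beta<\beta_0$ has the following properties.
\begin{itemize}
\item[$(i)$] $\nabla(u-v)\ne0$ on $\{u=v\}\subset\overline\Omega$. The interface thus consists of disjoint regular curves, which are orthogonal to $\partial\Omega$ where they meet it.
\item[$(ii)$] If $\Omega$ is a rectangle, the interface contains no corner. In particular, if $\Omega=(0,1)^2$, the symmetry $v(x_1,x_2)=u(x_2,x_1)$ fails, even when $\lambda_1=\lambda_2$.
\end{itemize}
\end{theorem}

No regularity of the limiting nodal set is assumed. It may have singular points on $\partial\Omega$, or pass through a corner.

\subsection{An extension to the Dirichlet case}

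\begin{theorem}\label{dirichlet}
Let $d\ge2$. Consider the nonnegative minimizers of $\int_{B_1}(|\nabla u|^2+|\nabla v|^2+bu^2v^2)$ with $u=(\re z^d)^+$ and $v=(\re z^d)^-$ on $\partial B_1$. For $b$ large, none of them is invariant under the symmetry $(u,v)(z)\mapsto(v,u)(e^{i\pi/d}z)$ of the problem. Hence there are at least two of them.
\end{theorem}

The segregated limit of this problem is unique. For the analogous system with Lotka--Volterra interaction, uniqueness holds at finite coupling as well \cite{WZ}.

\begin{remark}
We do not obtain the full classification that one would like. Our competitor is not a small perturbation, so Theorem \ref{main} does not cover solutions which are merely stable. We also do not treat minimizers of faster than algebraic growth. Neither restriction affects Theorems \ref{neumann} and \ref{dirichlet}.
\end{remark}

\paragraph{\textbf{Structure of the paper}}
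Section 2 recalls known facts and compares minimizers with harmonic functions. Theorem \ref{main} is proved in Section 3, and Theorems \ref{neumann} and \ref{dirichlet} in Section 4.

\subsection{Notation}
We identify $\R^2$ with $\C$ and write $t^\pm=\max\{\pm t,0\}$. We set $[\psi]_r^2=|B_r|^{-1}\int_{B_r}|\psi|^2$. The space of harmonic polynomials of degree at most $d$ is $\mathcal H_d$. For a nonnegative pair $U=(u,v)$ we put
\[
w=u-v,\qquad m=\min\{u,v\},\qquad \cL_\eps(U)=|\nabla u|^2+|\nabla v|^2+\eps^{-4}u^2v^2,
\]
so that $U=(w^++m,w^-+m)$. We call $U$ an \emph{$\eps$-minimizer} in an open set if no compactly supported $H^1$ perturbation decreases $\int\cL_\eps$. A \emph{pair of cut-offs} $(\theta,\eta)$ consists of two smooth compactly supported functions with values in $[0,1]$, such that $\eta=1$ on $\supp\theta$.

\section{Preliminaries}

We first collect the results on entire solutions that we use.

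\begin{theorem}\label{known}
Let $U$ solve \eqref{S} and have algebraic growth. Set $L(R)^2=\frac1{\pi R}\int_{\partial B_R}|U|^2$ and $U_R=U(R\,\cdot)/L(R)$. Then $L$ is nondecreasing, and there is an integer $d\ge1$ with the following properties.
\begin{itemize}
\item[$(i)$] $\int_{B_R}\cL_1(U)\le\pi dL(R)^2$ and $L(rR)\le Cr^dL(R)$ for $r\ge1$ and $R>1$.
\item[$(ii)$] Every sequence $R_n\to\infty$ has a subsequence along which $U_{R_n}\to(h_0^+,h_0^-)$ locally uniformly, where $h_0=\re z^d$ up to a rotation.
\item[$(iii)$] If $d=1$ and $U$ is a local minimizer, then $U$ is one-dimensional.
\end{itemize}
\end{theorem}

Here $d$ is the limit of Almgren's frequency, which is finite exactly for algebraic growth \cite{ST}. Items $(i)$ and $(ii)$ are \cite[Propositions 5.2, 5.3 and Theorem 1.4]{BTWW}. For $d=1$, item $(i)$ and subharmonicity give linear growth, so $(iii)$ is \cite[Theorem 1.1]{W1}.

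\paragraph{\textbf{Comparison with a harmonic function}}
Let $U$ be a nonnegative $C^1$ pair in a disc. Let $h$ be harmonic there, with $|\nabla h|\le M$ and $M\ge1$, and set $\phi=w-h$. For $\tau>0$ define
\[
F_\tau=(u-\tau)^+-(v-\tau)^+,\qquad\chi_1=\mathbf 1_{\{u>\tau\}},\qquad\chi_2=\mathbf 1_{\{v>\tau\}},
\]
and put $p=\nabla u-\chi_1\nabla h$, $q=\nabla v+\chi_2\nabla h$. Then
\begin{equation}\label{wF}
w-F_\tau=\min\{u,\tau\}-\min\{v,\tau\}\in[-\tau,\tau].
\end{equation}
Since $\nabla F_\tau=\chi_1\nabla u-\chi_2\nabla v$, expanding the squares gives
\begin{equation}\label{identity}
e_\tau:=\cL_\eps(U)-2\nabla F_\tau\cdot\nabla h+|\nabla h|^2=|p|^2+|q|^2+(1-\chi_1-\chi_2)|\nabla h|^2+\eps^{-4}u^2v^2.
\end{equation}
The factor $1-\chi_1-\chi_2$ is negative only where $u,v>\tau$. Therefore
\begin{equation}\label{lower}
e_\tau\ge-M^2\tau^{-4}u^2v^2 .
\end{equation}
For the particular choice $\tau=2M\eps$ we write $e=e_\tau$, and the same observation gives
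\begin{equation}\label{coercive}
e\ge|p|^2+|q|^2+|1-\chi_1-\chi_2|\,|\nabla h|^2+\tfrac12\eps^{-4}u^2v^2 .
\end{equation}
As $\nabla\phi=p-q+(\chi_1+\chi_2-1)\nabla h$, it follows that
\begin{equation}\label{controls}
|\nabla\phi|^2\le3e,\qquad|\nabla U|^2\le2e+4M^2,\qquad m^4\le2\eps^4e .
\end{equation}

\begin{lemma}\label{competitor}
Let $(\theta,\eta)$ be a pair of cut-offs, and let $g\in H^1$ satisfy $g=w$ on $\{\eta<1\}$. Define
\[
\widetilde U=(\tilde u,\tilde v)=\big(g^++(1-\eta)m,\ g^-+(1-\eta)m\big),\qquad\mathcal R=4m|\nabla\eta||\nabla U|+2m^2|\nabla\eta|^2 .
\]
Then $\widetilde U=U$ on $\{\eta=0\}$, and
\begin{equation}\label{pointwise}
\tilde u\tilde v\le(1-\eta)uv,\qquad|\nabla\widetilde U|^2\le(1-\eta)|\nabla U|^2+\eta|\nabla g|^2+\mathcal R .
\end{equation}
If $g=w-\theta\phi$, then $\widetilde U=(h^+,h^-)$ on $\{\theta=1\}$ and, for every $\tau>0$,
\begin{equation}\label{comparison}
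\int\big(\cL_\eps(\widetilde U)-\cL_\eps(U)+\eta e_\tau\big)\le\int\eta\,|\nabla((1-\theta)\phi)|^2-2\int(w-F_\tau)\nabla\eta\cdot\nabla h+\int\mathcal R .
\end{equation}
\end{lemma}

\begin{proof}
On $\{\eta=1\}$ we have $\widetilde U=(g^+,g^-)$, and \eqref{pointwise} is clear. On $\{\eta<1\}$ we have $\widetilde U=(1-\eta)U+\eta(w^+,w^-)$, so that $\tilde u\tilde v\le(1-\eta)m(|w|+m)=(1-\eta)uv$. Moreover,
\[
\nabla\widetilde U=(1-\eta)\nabla U+\eta\nabla(w^+,w^-)-m\,(\nabla\eta,\nabla\eta).
\]
Convexity and $|\nabla w|\le\sqrt2|\nabla U|$ now give \eqref{pointwise}.

Hence $\cL_\eps(\widetilde U)-\cL_\eps(U)\le\eta(|\nabla g|^2-\cL_\eps(U))+\mathcal R$. If $g=w-\theta\phi$, then \eqref{identity} yields
\[
|\nabla g|^2-\cL_\eps(U)=|\nabla((1-\theta)\phi)|^2-e_\tau+2\nabla(w-F_\tau-\theta\phi)\cdot\nabla h .
\]
Multiply by $\eta$ and integrate by parts, using $\Delta h=0$ and $\theta\nabla\eta=0$.
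\end{proof}

\begin{lemma}\label{caccioppoli}
Let $U$ be an $\eps$-minimizer in $B_R$, with $\eps\le1$, and let $h$ be as above. For $r<R$,
\[
\int_{B_r}e\le C(M,r,R)\Big(\eps+\int_{B_R}\phi^2\Big).
\]
\end{lemma}

\begin{proof}
Let $r\le s<t\le(r+R)/2$. Take cut-offs with $\theta=1$ in $B_s$, $\supp\eta\subset B_t$ and gradients bounded by $C/(t-s)$. By \eqref{controls} and Young's inequality, $\mathcal R\le Ce+C\eps(t-s)^{-4}$, and $\mathcal R=0$ in $B_s$. Minimality, \eqref{wF} and \eqref{comparison} with $\tau=2M\eps$ give
\[
\int_{B_s}e\le C\int_{B_t\setminus B_s}e+\frac C{(t-s)^4}\Big(\eps+\int_{B_R}\phi^2\Big).
\]
Add $C\int_{B_s}e$ to both sides, divide by $C+1$, and apply the standard iteration lemma \cite[Lemma 6.1]{Gi}.
\end{proof}

\begin{lemma}\label{linearization}
Let $U_n$ be $\eps_n$-minimizers in $B_R$, and let $h_n\in\mathcal H_d$ converge to a non-constant $h_0$. Assume that $\sqrt{\eps_n}\le\delta_n\to0$ and $[w_n-h_n]_R\le C\delta_n$. Then a subsequence of $(w_n-h_n)/\delta_n$ converges in $L^2_{\rm loc}(B_R)$ to a harmonic function.
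\end{lemma}

\begin{proof}
By Lemma \ref{caccioppoli}, $\int_{B_r}e_n\le C_r\delta_n^2$ for $r<R$. By \eqref{controls}, a subsequence converges in $L^2_{\rm loc}$ to some $\phi_\infty\in H^1_{\rm loc}$.

We drop the index $n$ and set $y=F_\tau-h$, with $\tau=2M\eps$. By the equations, the tensor
\[
\mathcal T=2\nabla u\otimes\nabla u+2\nabla v\otimes\nabla v-\cL_\eps(U)I
\]
is divergence free. The definitions of $p$ and $q$ give
\[
\nabla u\otimes\nabla u+\nabla v\otimes\nabla v=\nabla h\otimes\nabla F_\tau+\nabla F_\tau\otimes\nabla h-(\chi_1+\chi_2)\nabla h\otimes\nabla h+p\otimes p+q\otimes q .
\]
Together with \eqref{identity} and \eqref{coercive}, this shows that
\[
\mathcal T=\big(2\nabla h\otimes\nabla h-|\nabla h|^2I\big)+2\big(\nabla h\otimes\nabla y+\nabla y\otimes\nabla h-(\nabla h\cdot\nabla y)I\big)+O(e).
\]
The first bracket is divergence free. The divergence of the second is $\Delta y\,\nabla h$ in the sense of distributions.

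Let $\psi\in C_c^\infty(B_R\setminus\{\nabla h_0=0\})$. For large $n$, the fields $\psi\nabla h/|\nabla h|^2$ are bounded in $C^1$. Testing $\operatorname{div}\mathcal T=0$ with them, we obtain $|\int y\,\Delta\psi|\le C\delta_n^2$. By \eqref{wF}, $|y-(w-h)|\le\tau=o(\delta_n)$. Thus $\phi_\infty$ is harmonic outside a finite set. Since $\phi_\infty\in H^1_{\rm loc}$, this set is removable.
\end{proof}

\section{Entire minimizers}

In this section $U$ is a local minimizer of \eqref{S} with algebraic growth, and $d$ is as in Theorem \ref{known}. We assume that $d\ge2$ and seek a contradiction.

\subsection{A refined blow-down}

\begin{proposition}\label{blowdown}
Let $h_0=\re z^d$. There exist $\eps_n\to0$, $\eps_n$-minimizers $U_n$ in $\C$, and complex polynomials $f_n\to z^d$ of degree $d$, such that $U_n\to(h_0^+,h_0^-)$ locally uniformly and the following holds. With $h_n=\re f_n$ and $W_n=\eps_n^{-4}u_n^2v_n^2$,
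\begin{gather}
\eps_n^{-1/2}(w_n-h_n)\to0\quad\text{in }L^2_{\rm loc}(\C),\label{small}\\
\int_{B_r}|\nabla U_n|^2\le Cr^{2d},\qquad\int_{B_r}W_n\le C\eps_nr^{(3d-1)/2}\qquad\text{for all }r\ge1.\label{growth}
\end{gather}
\end{proposition}

\begin{proof}
The rescaling $U_R$ is an $\eps_R$-minimizer, where $\eps_R=(RL(R))^{-1/2}$. Note that $\eps_{rR}\le r^{-1/2}\eps_R$ for $r\ge1$. Let $P_R$ be the orthogonal projection of $w$ on $\mathcal H_d$ in $L^2(B_R)$, and let $\delta(R)=[w-P_R]_R/L(R)$. By Theorem \ref{known}-$(ii)$, $\delta(R)\to0$ as $R\to\infty$.

\textbf{Step 1:} $\delta(R)\le C\sqrt{\eps_R}$ for large $R$.

By iteration, it suffices to show that $\delta(R)\le\frac12\delta(4R)+C\sqrt{\eps_R}$ for large $R$. Otherwise there are $R_n\to\infty$ with
\[
\delta_n:=\delta(R_n)>\tfrac12\delta(4R_n)+n\sqrt{\eps_{R_n}} .
\]
Along a subsequence, $L(4R_n)/L(R_n)\to4^d$, and $P_{4R_n}(R_n\cdot)/L(R_n)$ converges to a nonzero homogeneous polynomial of degree $d$. The functions
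\[
\psi_n=\frac{(w-P_{4R_n})(R_n\,\cdot)}{\delta_nL(R_n)}
\]
satisfy $[\psi_n]_4\le2\cdot4^d+o(1)$. By Lemma \ref{linearization}, a subsequence converges in $L^2(B_1)$ to a function $\psi$ which is harmonic in $B_4$, with $[\psi]_4\le2\cdot4^d$. Expanding in homogeneous harmonics, the $[\,\cdot\,]_1$-distance of $\psi$ from $\mathcal H_d$ is at most $4^{-d-1}[\psi]_4\le\frac12$. But this distance equals $1$ for each $\psi_n$, a contradiction.

\textbf{Step 2:} Proof of \eqref{growth}.

For large $\rho$, apply Lemma \ref{caccioppoli} to $U_\rho$ in $B_1$, with $h=P_\rho(\rho\,\cdot)/L(\rho)$. These polynomials form a bounded family. By Step 1 and \eqref{coercive},
\[
\int_{B_{\rho/2}}u^2v^2\le C\eps_\rho L(\rho)^2=C\rho^{-1/2}L(\rho)^{3/2}.
\]
Taking $\rho=2rR$ and using Theorem \ref{known}-$(i)$, we find the second bound in \eqref{growth} for $U_R$. The first bound follows directly from Theorem \ref{known}-$(i)$.

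\textbf{Step 3:} Proof of \eqref{small}.

By Step 1, $[P_{2\rho}-P_\rho]_\rho\le[w-P_{2\rho}]_\rho\le C\sqrt{\eps_\rho}L(\rho)$. Also, $[Q]_{r\rho}\le r^d[Q]_\rho$ for $Q\in\mathcal H_d$ and $r\ge1$. Hence, for $r=2^k$,
\[
[w-P_R]_{rR}\le C\sum_{j=0}^k2^{(k-j)d}\sqrt{\eps_{2^jR}}\,L(2^jR)\le Cr^d\sqrt{\eps_R}\,L(R).
\]
Choose $R_n$ as in Theorem \ref{known}-$(ii)$, rotate the plane, and set $U_n=U_{R_n}$ and $h_n=P_{R_n}(R_n\cdot)/L(R_n)$. Then $h_n\to h_0$. By Lemma \ref{linearization}, a subsequence of $\eps_n^{-1/2}(w_n-h_n)$ converges in $L^2_{\rm loc}$ to an entire harmonic function $\psi$ with $[\psi]_r\le Cr^d$ for $r\ge1$. Thus $\psi\in\mathcal H_d$. Since $\psi$ is orthogonal to $\mathcal H_d$ in $L^2(B_1)$, it vanishes. Finally, let $f_n$ be the polynomial with $\re f_n=h_n$ and $\im f_n(0)=0$.
\end{proof}

\subsection{The interaction measure}
By \eqref{growth}, we may assume that $\eps_n^{-1}W_n\,dx$ converges weakly to a Radon measure $\kappa$ on $\C$. Let $\Gamma=\{h_0=0\}$, a union of $2d$ rays. The measure $\omega=\Delta|h_0|$ is carried by $\Gamma$, where it has density $2|\nabla h_0|$ with respect to length. Given a pair of cut-offs, we denote by $\widetilde U_n$ the competitor of Lemma \ref{competitor} with $g=w_n-\theta(w_n-h_n)$.

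\begin{lemma}\label{measure}
Along a subsequence, for every integer $R\ge1$ there is $M$ with the following properties.
\begin{itemize}
\item[$(i)$] $\kappa\le8M\omega$ in $B_R$. In particular, $\kappa$ is carried by $\Gamma$ and has no atoms.
\item[$(ii)$] Let $K\subset B_R$ be compact and $\sigma,\delta>0$. There is a pair of cut-offs, with $\theta=1$ near $K$ and $\supp\eta$ in the $\delta$-neighbourhood of $K$, such that
\[
\limsup_{n\to\infty}\frac1{\eps_n}\int\big(\cL_{\eps_n}(\widetilde U_n)-\cL_{\eps_n}(U_n)\big)\le2\sigma\,\omega(K)+M^2\sigma^{-4}\kappa(K)+\delta .
\]
\end{itemize}
\end{lemma}

\begin{proof}
By a diagonal argument, it suffices to treat one $R$. Choose $M\ge1$ with $|\nabla h_n|\le M$ in $B_{2R}$. By Lemma \ref{caccioppoli} and \eqref{small}, $\int_{B_R}e_n\le C\eps_n$. We may therefore assume that $\eps_n^{-1}e_n\,dx\rightharpoonup\mu$ in $B_R$. By \eqref{coercive}, $\kappa\le2\mu$.

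Fix cut-offs supported in $B_R$, with $\theta=1$ near $K$. We take $\tau=\sigma\eps_n$ in \eqref{comparison}, divide by $\eps_n$, and consider the three terms on the right.

By \eqref{controls} and \eqref{small}, the upper limit of the first term is at most $6\mu(\supp\eta\setminus K)$. By \eqref{controls} again, $m_n/\eps_n\to0$ in $L^4(B_R)$, so the third term tends to zero. The same convergence and \eqref{wF} show that $(w_n-F_\tau)/\eps_n\to\sigma\operatorname{sign}h_0$, boundedly and in measure. Hence the second term tends to $-2\sigma\int\nabla\eta\cdot\nabla|h_0|=2\sigma\int\eta\,d\omega$. Altogether,
\[
\limsup_{n\to\infty}\frac1{\eps_n}\int\big(\cL_{\eps_n}(\widetilde U_n)-\cL_{\eps_n}(U_n)+\eta\,e_{n,\sigma\eps_n}\big)\le6\mu(\supp\eta\setminus K)+2\sigma\int\eta\,d\omega .
\]
Now let $\supp\eta$ shrink to $K$. For $\sigma=2M$, minimality gives $\mu(K)\le4M\omega(K)$, which proves $(i)$. For general $\sigma$, the bound \eqref{lower} gives $(ii)$.
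\end{proof}

\begin{lemma}\label{nonzero}
We have $\kappa\ne0$.
\end{lemma}

\begin{proof}
Suppose that $\kappa=0$, and let $\delta>0$. We apply Lemma \ref{measure}-$(ii)$ with $K=\overline B_1$ and $\sigma$ small. This gives competitors $\widetilde U_n$ which equal $(h_n^+,h_n^-)$ in $B_1$, and whose energy exceeds that of $U_n$ by at most $\delta\eps_n$ for large $n$.

Fix $0\le\psi\in C_c^\infty(B_1\setminus\{0\})$ with $c:=\int\psi\,d\omega>0$, and let $k_n=\psi\,(\eps_n-|h_n|)^+$. For $0<s\le1$, add $sk_n$ to both components of $\widetilde U_n$. The energy changes by
\[
2s\int\nabla|h_n|\cdot\nabla k_n+s^2\int\big(2|\nabla k_n|^2+\eps_n^{-4}k_n^2(|h_n|+sk_n)^2\big).
\]
The measure $\Delta|h_n|$ is carried by $\{h_n=0\}$, so the first integral equals $-\eps_n(c+o(1))$. The second integrand is bounded, and it is supported in a set of area $O(\eps_n)$. Minimality gives $0\le\delta-2cs+Cs^2$, with $C$ independent of $s$ and $\delta$. This fails for suitable small $s$ and $\delta$.
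\end{proof}

\subsection{Shifting the interface}

\begin{proof}[Proof of Theorem \ref{main}]
If $d=1$, the conclusion follows from Theorem \ref{known}-$(iii)$ and the classification of one-dimensional solutions. We continue to assume $d\ge2$, and we set $\gamma=(d-1)/d$.

\textbf{Step 1:} Modification near the slits.

Fix $\rho,\delta\in(0,1)$, and let
\[
S=\{\zeta\in\C:\ |\re\zeta|\le3,\ |\im\zeta|\le\rho\},\qquad K=\{z\in\C:\ z^d\in S\}\subset B_2 .
\]
The set $K$ is a thickening of $2d$ segments which bisect the sectors of $\C\setminus\Gamma$. It satisfies $K\cap\Gamma=\Gamma\cap\overline B_{\rho^{1/d}}$. We take the cut-offs of Lemma \ref{measure}-$(ii)$, with $R=3$ and $\sigma=1$.

For large $n$, we have $\widetilde U_n=(h_n^+,h_n^-)$ near $f_n^{-1}(S)$. Moreover, all critical values of $f_n$ lie in the interior of $S+t$, for every $t\in[-1,1]$. The interaction density $\widetilde W_n$ of $\widetilde U_n$ is at most $W_n$. It vanishes on $\{\eta=1\}$ and equals $W_n$ outside $\supp\eta$.

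\textbf{Step 2:} Two competitors.

Fix a large $n$, write $f=f_n$, and let $T=\pm1$. For large $\Lambda$, choose a smooth $\Theta:\C\to[0,1]$ with
\[
\Theta=1\text{ in }B_\Lambda,\qquad\Theta=0\text{ outside }B_{\Lambda^2},\qquad|\nabla\Theta(\zeta)|\le\frac2{|\zeta|\log\Lambda}.
\]
For $t\in[-1,1]$, the map $g_t(\zeta)=\zeta-t\Theta(\zeta)$ is a diffeomorphism of $\C$ which sends $S$ onto $S-t$. If $z\notin f^{-1}(S)$, the path $g_{sT}(f(z))$, $s\in[0,1]$, thus avoids the critical values of $f$. We lift it through $f$, starting at $z$, and call its endpoint $G_T(z)$. Reversing the paths, we see that
\[
G_T:\C\setminus f^{-1}(S)\to\C\setminus f^{-1}(S-T),\qquad f\circ G_T=g_T\circ f,
\]
is a diffeomorphism. It is the identity outside a compact set. Define
\[
V_T=\begin{cases}
\widetilde U_n\circ G_T^{-1}&\text{in }\C\setminus f^{-1}(S-T),\\
\big((h_n+T)^+,(h_n+T)^-\big)&\text{in }f^{-1}(S-T).
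\end{cases}
\]
Near $f^{-1}(S-T)$ we have $h_n\circ G_T^{-1}=h_n+T$, so the two formulas match. Hence $V_T\in H^1_{\rm loc}$, and $V_T=U_n$ outside a compact set.

\textbf{Step 3:} The Dirichlet energy.

The Dirichlet energy of $V_T$ on $f^{-1}(S-T)$ and that of $\widetilde U_n$ on $f^{-1}(S)$ are both equal to $d\,|S|$, because $|\nabla h_n|=|f'|$.

On the complements we change variables by $G_T$, and we use conformal invariance to compute in the local coordinate $\zeta=f(z)$. In this coordinate, the Euclidean quadratic form of the gradient is replaced by the one with matrix
\[
A_T=(\det Dg_T)\,(Dg_T)^{-1}\big((Dg_T)^{-1}\big)^{\top}.
\]
This matrix is a smooth function of $T\nabla\Theta$, equal to $I$ at zero. Hence $|A_1+A_{-1}-2I|\le C|\nabla\Theta|^2$. By \eqref{growth},
\begin{equation}\label{dirichletpart}
\frac12\sum_{T=\pm1}\int\big(|\nabla V_T|^2-|\nabla\widetilde U_n|^2\big)\le\frac C{\log^2\Lambda}\int_{\{\Lambda\le|f|\le\Lambda^2\}}\frac{|\nabla U_n|^2}{|z|^{2d}}\le\frac C{\log\Lambda}.
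\end{equation}
We choose $\Lambda=\Lambda_n\to\infty$ so fast that the right-hand side is $o(\eps_n)$.

\textbf{Step 4:} The interaction energy.

Passing from $\widetilde U_n$ to $V_T$ changes the interaction energy by $\int\widetilde W_n(J_T-1)$, where
\[
J_T(z)=\det DG_T(z)=\frac{|f'(z)|^2}{|f'(G_T(z))|^2}\,\big(1-T\partial_1\Theta(f(z))\big).
\]

Let $|z|\ge4$ and $\zeta=f(z)$. Let $\Phi$ be the branch of $f^{-1}$ on the disc $B_{|\zeta|/2}(\zeta)$ with $\Phi(\zeta)=z$. On this disc $|\Phi'|$ is comparable to $|\zeta|^{-\gamma}$, uniformly in $n$. By Cauchy's estimates, $k=|\Phi'|^2$ satisfies $|D^jk|\le Ck(\zeta)|\zeta|^{-j}$ in $\overline B_1(\zeta)$ for $j=1,2$. Since
\[
J_T(z)=\frac{k(\zeta-T\Theta(\zeta))}{k(\zeta)}\,\big(1-T\partial_1\Theta(\zeta)\big),
\]
Taylor's formula gives $|J_1+J_{-1}-2|\le C|z|^{-2d}$. By \eqref{growth} and a dyadic summation, for $r\ge4$,
\begin{equation}\label{tail}
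\frac1{\eps_n}\int_{\C\setminus B_r}\widetilde W_n\,|J_1+J_{-1}-2|\le Cr^{-(d+1)/2}.
\end{equation}

Next, fix $r$. The compact set $\overline B_r\cap\overline{\{\eta<1\}}$ is disjoint from $K$. On it, as $n\to\infty$,
\[
J_T(z)\to\frac{|z^d|^{2\gamma}}{|z^d-T|^{2\gamma}}\qquad\text{uniformly}.
\]
On $\Gamma$ the number $z^d$ is purely imaginary. For both signs of $T$, the limit is therefore equal there to
\[
J(z):=\Big(\frac{|z|^{2d}}{1+|z|^{2d}}\Big)^\gamma<1 .
\]
As $\kappa$ is carried by $\Gamma$, the positive part of $J_T-1$ contributes nothing in the limit. For the negative part we keep only the open set $B_r\setminus\supp\eta$, where $\widetilde W_n=W_n$. This gives
\begin{equation}\label{gain}
\limsup_{n\to\infty}\frac1{\eps_n}\int_{B_r}\widetilde W_n(J_T-1)\le-\int_{B_r\setminus\supp\eta}(1-J)\,d\kappa .
\end{equation}

\textbf{Step 5:} Conclusion.

Neither $V_1$ nor $V_{-1}$ has less energy than $U_n$. We average these two inequalities and use Lemma \ref{measure}-$(ii)$, \eqref{dirichletpart}, \eqref{tail} and \eqref{gain}. The result is
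\[
\int_{B_r\setminus\supp\eta}(1-J)\,d\kappa\le2\omega(K)+M^2\kappa(K)+\delta+Cr^{-(d+1)/2},
\]
where $M$ does not depend on $r$, $\delta$ or $\rho$. Let $r\to\infty$, then $\delta\to0$, and finally $\rho\to0$. The set $K\cap\Gamma$ shrinks to the origin, which is an atom of neither $\omega$ nor $\kappa$. Hence $\int(1-J)\,d\kappa=0$. Since $J<1$, this contradicts Lemma \ref{nonzero}.
\end{proof}

\section{Strongly competitive case}

We start with a local statement which covers both boundary conditions. Let $A\in C(\overline B_1)$ be positive, and let $b_n\to\infty$. Let $U_n$ be positive solutions of
\begin{equation}\label{local}
\Delta u_n=b_nAu_nv_n^2+c_nu_n,\qquad\Delta v_n=b_nAu_n^2v_n+c_n'v_n\qquad\text{in }B_1,
\end{equation}
with $c_n,c_n'$ bounded in $L^\infty$. Given $z_n\to0$ and $s_n\to0^+$, we write
\[
t_n=[U_n(z_n+\cdot)]_{s_n},\qquad\widehat U_n=t_n^{-1}U_n(z_n+s_n\cdot),\qquad\hat b_n=b_ns_n^2t_n^2,
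\]
and $\widehat\cL_n(V)=|\nabla V|^2+\hat b_nA(z_n+s_n\cdot)V_1^2V_2^2$. We make two assumptions.
\begin{itemize}
\item[$(H_1)$] $U_n\to(w^+,w^-)$ in $L^2(B_1)$. At the origin, $w=P+o(|z|^d)$, where $P\ne0$ is a homogeneous polynomial of degree $d\ge0$.
\item[$(H_2)$] For all such $z_n,s_n$ and all $R>0$, the following holds. If $\int_{B_R}(|\widehat U_n|^2+\widehat\cL_n(\widehat U_n))$ is bounded and $\widehat V_n-\widehat U_n$ is bounded in $H_0^1(B_R)$, then
\[
\int_{B_R}\widehat\cL_n(\widehat U_n)\le\int_{B_R}\widehat\cL_n(\widehat V_n)+o(1).
\]
\end{itemize}

\begin{proposition}\label{blowup}
Assume $(H_1)$ and $(H_2)$. Let $z_n\to0$ satisfy $u_n(z_n)=v_n(z_n)=a_n$, and set $r_n=(b_nA(0))^{-1/2}a_n^{-1}$. Then $r_n\to0$, and a subsequence of $a_n^{-1}U_n(z_n+r_ny)$ converges in $C^1_{\rm loc}(\R^2)$ to $(\mathsf u(\xi\cdot y),\mathsf u(-\xi\cdot y))$, for some unit vector $\xi$.
\end{proposition}

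\begin{proof}
\textbf{Step 1:} Choice of the scale.

Let $H_n(s)=[U_n(z_n+\cdot)]_s$. By $(H_1)$, there is $s_0<1/4$ such that $[w]_{2s}<2^{d+1/2}[w]_s$ for $0<s\le s_0$. Let $s_n$ be the largest $s\le s_0$ for which
\[
H_n(2s)\ge2^{d+1/2}H_n(s)\qquad\text{or}\qquad b_ns^2H_n(s)^2\le1 .
\]
This number exists. It tends to zero, because $H_n(s)\to[w]_s$ locally uniformly in $(0,2s_0]$. For large $n$ we thus have $\hat b_n\ge1$, and
\[
[\widehat U_n]_1=1,\qquad[\widehat U_n]_{2^k}\le2^{k(d+1/2)}\quad\text{for }k\ge1\text{ with }2^{k-1}s_n\le s_0 .
\]
Moreover, either $\hat b_n=1$ or $[\widehat U_n]_2=2^{d+1/2}$.

Testing the equations with $\widehat U_n$ times a squared cut-off, we see that $\widehat\cL_n(\widehat U_n)$ is bounded in $L^1_{\rm loc}$. Along a subsequence, $\widehat U_n\to\widehat U$ weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$.

\textbf{Step 2:} $\hat b_n$ is bounded.

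Suppose that $\hat b_n\to\infty$. Then $\hat m_n\to0$ in $L^4_{\rm loc}$, and $\widehat U=(h^+,h^-)$ for some $h$. We claim that $h$ is harmonic.

Let $\mu$ be a weak limit of $(|\nabla\widehat U_n|^2+|\nabla h|^2)\,dx$. Take $R$ with $\mu(\partial B_R)=0$, a function $\psi\in C_c^\infty(B_R)$, and a pair of cut-offs with $\theta=1$ in $B_R$. Use the competitor of Lemma \ref{competitor} with $g=(1-\theta)\hat w_n+\theta h+\psi$. By $(H_2)$, \eqref{pointwise} and lower semicontinuity,
\[
\int_{B_R}|\nabla h|^2\le\int_{B_R}|\nabla(h+\psi)|^2+C\mu(\supp\eta\setminus B_R).
\]
Letting $\supp\eta$ shrink to $\overline B_R$ proves the claim.

The growth bound now gives $h\in\mathcal H_d$, so that $[h]_2\le2^d[h]_1=2^d$. This contradicts $[h]_2=2^{d+1/2}$.

\textbf{Step 3:} Conclusion.

We may assume that $\hat b_n\to b\ge1$. By elliptic estimates, $\widehat U_n\to\widehat U$ in $C^1_{\rm loc}$, and $(bA(0))^{1/2}\widehat U$ solves the equations in \eqref{S}. We have $\hat u(0)=\hat v(0)$ and $[\widehat U]_1=1$, so both components are positive by the strong maximum principle. The limit has algebraic growth by subharmonicity. It is a local minimizer by $(H_2)$, applied to $\widehat V_n=\widehat U_n+V-\widehat U$ for any competitor $V$. Theorem \ref{main} therefore applies. Since
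\[
a_n/t_n\to\hat u(0),\qquad r_n/s_n\to(bA(0))^{-1/2}/\hat u(0),
\]
the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neumann}]
Write $U_n=(u_n,v_n)$. We may assume that $x_n\to x_0$.

\textbf{Step 1:} The segregated limit.

The pairs in $\mathcal N_\beta$ with $uv=0$ form a nonempty set $\mathcal N_\infty$ which does not depend on $\beta$. Let $l_\infty$ be the infimum of the energy on it. Then
\[
\|u_n\|_{\lambda_1}^2+\|v_n\|_{\lambda_2}^2=4\mathcal J_{\beta_n}(U_n)\le4l_\infty .
\]
Since $-\Delta u_n+\lambda_1u_n\le u_n^3$, and similarly for $v_n$, the sequence is also bounded in $L^\infty$. Let $(u,v)$ be a weak limit. From
\begin{equation}\label{nehari}
\|u_n\|_{\lambda_1}^2+|\beta_n|\int_\Omega u_n^2v_n^2=\int_\Omega u_n^4
\end{equation}
and Sobolev's inequality, we find $u\ne0$, $uv=0$ and $\|u\|_{\lambda_1}^2\le\int_\Omega u^4$. The same holds for $v$. Hence $(su,tv)\in\mathcal N_\infty$ for some $s,t\in(0,1]$, and
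\[
4l_\infty\le s^2\|u\|_{\lambda_1}^2+t^2\|v\|_{\lambda_2}^2\le\liminf_{n\to\infty}\big(\|u_n\|_{\lambda_1}^2+\|v_n\|_{\lambda_2}^2\big)\le4l_\infty .
\]
Thus $s=t=1$ and the convergence is strong in $H^1$. By \eqref{nehari}, $|\beta_n|\int_\Omega u_n^2v_n^2\to0$.

The function $w=u-v$ minimizes the energy on the nodal Nehari set. By the standard deformation argument \cite{BWW}, it solves $-\Delta w+\lambda_1w^+-\lambda_2w^-=w^3$ with Neumann conditions. In particular, $|\Delta w|\le C|w|$.

\textbf{Step 2:} Reduction to \eqref{local}.

If $x_0\in\Omega$, we use a small disc centred at $x_0$. If $x_0$ is a $C^2$ boundary point, we map a half-disc conformally onto a neighbourhood of $x_0$ in $\Omega$, and reflect evenly. The map is $C^1$ up to the flat boundary, with non-vanishing derivative \cite[Chapter 3]{Po}. At a corner of a rectangle we reflect twice.

In each case we obtain \eqref{local} with $b_n=|\beta_n|$, where $A$ is the squared modulus of the derivative of the chart. The disc is divided into one, two or four \emph{sheets}, each of which is a copy of a neighbourhood of $x_0$ in $\Omega$. Assumption $(H_1)$ follows from $|\Delta w|\le C|w|$, $w\not\equiv0$, and the Hartman--Wintner theorem \cite{HW}.

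\textbf{Step 3:} Verification of $(H_2)$.

It suffices to prove the inequality on each sheet. We may assume that, on the sheet in question, $\widehat V_n$ has less energy than $\widehat U_n$. Transplanting $\widehat V_n$ back to $\Omega$ gives a pair $V_n$ which equals $U_n$ outside a set $\Omega_n$ of diameter $O(s_n)$. Let $D_n$ be the sum, for $V=U_n$ and $V=V_n$, of the integrals
\[
\int_{\Omega_n}\big(|\nabla V|^2+|\beta_n|V_1^2V_2^2+|V|^2+|V|^4\big).
\]
Since $t_n$ is bounded, the last two terms contribute $O(s_n^2t_n^2)$, and $D_n\le Ct_n^2$. By the strong convergence in Step 1, also $D_n\to0$.

The function $(\sigma_1,\sigma_2)\mapsto\mathcal J_{\beta_n}(\sqrt{\sigma_1}\,V_1,\sqrt{\sigma_2}\,V_2)$ is a quadratic polynomial. For $V=U_n$ it is critical at $(1,1)$, and by Step 1 its Hessian is uniformly negative definite. For $V=V_n$ its coefficients change by $O(D_n)$. Its maximum point is therefore within $O(D_n)$ of $(1,1)$, and it gives an element of $\mathcal N_{\beta_n}$. Hence
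\[
\mathcal J_{\beta_n}(U_n)\le\mathcal J_{\beta_n}(V_n)+CD_n^2=\mathcal J_{\beta_n}(V_n)+o(t_n^2).
\]
Dividing by $t_n^2/2$ gives $(H_2)$.

\textbf{Step 4:} Conclusion.

We apply Proposition \ref{blowup}. Under the blow-up the chart converges in $C^1$ to a similarity, so we obtain the convergence stated in the theorem. The gradient of $\mathsf u(\xi\cdot y)-\mathsf u(-\xi\cdot y)$ does not vanish at $y=0$, and $(i)$ follows by contradiction. Orthogonality is a consequence of $\partial_\nu(u-v)=0$. At a corner of a rectangle, the Neumann conditions force $\nabla(u-v)=0$. Hence $(ii)$ follows from $(i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dirichlet}]
Let $U_n$ be nonnegative minimizers with $b_n\to\infty$, and let $h_0=\re z^d$. They are positive in $B_1$, and their energy is at most $\int_{B_1}|\nabla h_0|^2$. Every weak limit has the form $(w^+,w^-)$, with $w=h_0$ on $\partial B_1$ and $\int_{B_1}|\nabla w|^2\le\int_{B_1}|\nabla h_0|^2$. Thus $w=h_0$, and $(H_1)$ holds. Assumption $(H_2)$ holds by minimality.

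If $U_n$ were invariant, we would have $w_n(e^{i\pi/d}z)=-w_n(z)$. Since $d\ge2$, this gives $w_n(0)=0$ and $\nabla w_n(0)=0$. For large $n$, this contradicts Proposition \ref{blowup} with $z_n=0$.
\end{proof}

\end{document}
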